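# Global selection of the ramp-induced wall in the parametrically driven Ginzburg–Landau model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gradient Ginzburg–Landau equation with a monotone, sign-changing parametric drive. For the subcritical equation, Malomed and Rotstein reported a stable wall (type A) and a continuous family of stationary states with extra kinks (type B). We prove that the type-A wall attracts all bounded front-like data exponentially fast. This holds for every monotone Lipschitz ramp and in every dimension, whatever the number of kinks in the data. Stationary type-B states therefore do not exist. They are transients, and for the tanh ramp we determine their lifetime up to a constant factor. The condition on the overcriticality is sharp: whenever it is positive, sufficiently broad ramps support stable walls with any prescribed number of extra kinks.

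## 1 Introduction

Resonant forcing reduces the phase symmetry of an amplitude equation to a sign symmetry, and so gives rise to domain walls [1,2]. We consider the gradient Ginzburg–Landau (GL) model

$$u_t=\epsilon(x)u^*+\zeta u+\Delta u-|u|^2u,\qquad (x,y)\in\mathbb R\times\mathbb R^{d-1},\quad d\ge1. \tag{1}$$

Write $u=v+iw$ and $f_\pm=\max(\pm f,0)$. For $d=1$ the Lyapunov functional is

$$E=\int\Big[\tfrac12|u_x|^2+\tfrac14\big(|u|^2-\zeta-|\epsilon|\big)^2+\epsilon_-v^2+\epsilon_+w^2\Big]dx. \tag{2}$$

Equation (1) describes, for example, convection rolls under a resonant spatial modulation of variable strength [3].

The undriven system is subcritical for $\zeta<0$ and overcritical for $\zeta>0$. A constant drive with $\zeta+|\epsilon|>0$ selects the real states $\pm\sqrt{\zeta+\epsilon}$ if $\epsilon>0$, and the imaginary states $\pm i\sqrt{\zeta-\epsilon}$ if $\epsilon<0$. States of opposite sign are joined by a tanh-shaped kink.

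Malomed and Rotstein [3] asked how the imaginary and real states are joined when $\epsilon$ changes sign. They took $d=1$, $\zeta=-1$ and

$$\epsilon(x)=a\tanh(\lambda x),\qquad a,\lambda>0,\quad a+\zeta>0. \tag{3}$$

By matched approximations and numerics they found a monotone, locally stable wall (type A). They also reported stationary states with an extra kink in each component (type B), at arbitrary positions $\pm x_0$.

Our objective is to settle this problem rigorously and globally. We strengthen the first finding to uniqueness and global attraction. We show that the second cannot hold exactly, explain why it appears to hold in simulations, and identify a regime where stable extra kinks do exist.

## 2 The ramp and its stationary solutions

Ramps have long been used for wavenumber selection [4]. Rigorous results are available for the scalar Allen–Cahn equation, including fronts at a step [5], existence and stability of monotone fronts on slow ramps [6], and front dynamics in heterogeneous media [7]. For two components, domain walls of autonomous systems are treated in [8,9], and competition along opposing gradients in [10]. The rigidity results in [9,10] concern nonnegative components, for which the system has a comparison principle. That principle fails when the components change sign, as they do in type-B states.

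Put $p=\zeta+\epsilon$ and $q=\zeta-\epsilon$. Equation (1) becomes

$$v_t=\Delta v+(p-v^2-w^2)v,\qquad w_t=\Delta w+(q-v^2-w^2)w. \tag{4}$$

By a *ramp* we mean a bounded, Lipschitz, nondecreasing $\epsilon$ with $p(+\infty)=m^2$ and $q(-\infty)=\tilde m^2$, where $m,\tilde m>0$. The boundary conditions are

$$u\to i\tilde m\quad(x\to-\infty),\qquad u\to m\quad(x\to+\infty), \tag{5}$$

uniformly in $y$. Other signs are obtained from $v\to-v$ and $w\to-w$. Reflecting $x$ and exchanging $(v,p)$ with $(w,q)$ preserves the class of ramps, so each statement about $v$ has a mirror version for $w$.

For $M\ge1$ and $L\ge0$, let $\mathcal D(M,L)$ be the set of continuous *front-like* data, defined by

$$|u_0|\le M,\qquad v_0\ge1/M\ \text{ for }x\ge L,\qquad w_0\ge1/M\ \text{ for }x\le-L.$$

**Theorem 1.** *Let $\zeta\le0$, let $d\ge1$, and let $\epsilon$ be any ramp. There are a stationary solution $u_A=V(x)+iW(x)$ of (4), (5), with $V,W>0$ and $V'>0>W'$, and a number $\omega>0$, such that*

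$$\|u(t)-u_A\|_\infty\le C(M,L)\,e^{-\omega t}\qquad\text{for all }u_0\in\mathcal D(M,L).$$

*In particular, $u_A$ is the only bounded stationary solution of (4), (5).*

We say that $u_0$ is *of type B with kinks at $\pm x_0$* if $u_0\in\mathcal D(M,x_0+M)$ and

$$v_0\le-1/M\ \text{ for }M\le x\le x_0-M,\qquad w_0\le-1/M\ \text{ for }M\le -x\le x_0-M.$$

For a suitable $M$ independent of $x_0$, this includes the superposition $v_0(x)=2V(x-x_0)-V(x)$, $w_0(x)=v_0(-x)$, which is the kind of data used in [3]. Set $\mu=\sqrt2\,m$ and

$$\tau(x)=e^{\min(2\lambda,\mu)x}\quad(2\lambda\ne\mu),\qquad \tau(x)=e^{\mu x}/x\quad(2\lambda=\mu). \tag{6}$$

**Theorem 2.** *Let $\zeta\le0$, take the ramp (3), and fix $M$. There is a constant $C$ such that the following hold for all type-B data with $x_0\ge C$.*

*(i) For $C\le t\le\tau(x_0)/C$ one has $v(x_0-C,y,t)<0<v(x_0+C,y,t)$, and the mirror statement holds for $w$.*

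*(ii) For all $t\ge 0$ one has $\|u(t)-u_A\|_\infty\le Ce^{-\omega(t-C\tau(x_0))}$.*

**Theorem 3.** *Let $\zeta>0$ and $d=1$, and take the ramp (3). There is $c_0=c_0(a,\zeta)>0$ such that, for each integer $n\ge0$ with $(n+1)^4\lambda\le c_0$, problem (4), (5) has a stationary solution with exactly $n$ zeros in each component, all simple. This solution is a local minimizer of $E$ and is Lyapunov stable in $H^1$.*

This section treats the stationary problem, and Section 3 treats the dynamics. We assume $\zeta\le0$, that is, $p+q\le0$, except in Sections 2.3 and 3.4.

### 2.1 The type-A wall

We use the auxiliary scalar equation

$$f''+c(x)f-f^3=0, \tag{7}$$

with $c$ bounded and continuous. Its sub- and supersolutions are taken to be bounded and Lipschitz, and inequalities are understood in the sense of distributions.

**Lemma 1.** *Let $f\ge0$ be a subsolution and $g>0$ a supersolution of (7) on an open interval. Suppose that at each end either $f\to0$, or the end is infinite and $\liminf g>0$. Then $f\le g$.*

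*Proof.* On a component of $\{f>g\}$, the Wronskian $D=f'g-fg'=g^2(f/g)'$ satisfies $D'\ge fg(f^2-g^2)>0$.

The limit of $D$ at the right end of the component is nonpositive. A positive limit would make $f/g$ increase, which is impossible at an interior end, where $f/g$ returns to $1$. At an infinite end with $\liminf g>0$, it would make $f/g$ unbounded. At an end where $f\to0$, we also have $g\to0$, so $D\to0$.

Likewise, the limit at the left end is nonnegative. This contradicts the strict increase of $D$. ∎

Let $c$ be Lipschitz and nondecreasing, with $c(-\infty)<0<c(+\infty)$. If $c(x_*)=2k^2$ with $k>0$, then $\sqrt2k[\tanh k(x-x_*)]_+$ is a subsolution, and $\sqrt{c(+\infty)}$ is a supersolution. Between them lies a positive solution $H=S(c)$.

Every nonnegative subsolution tends to zero at $-\infty$, because $c(-\infty)<0$. By Lemma 1, $S(c)$ lies above all nonnegative subsolutions, and below all positive supersolutions that stay away from zero at $+\infty$. Thus $S$ preserves order, and comparison with translates gives $H'\ge0$. Differentiating (7) yields

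$$\mathcal L_HH'=c'H\ge0,\qquad \mathcal L_H=-\partial_x^2+3H^2-c. \tag{8}$$

Hence $H'>0$, and $H(+\infty)=\sqrt{c(+\infty)}$. For nonincreasing $c$ we define $S(c)$ by reflection.

Now iterate:

$$V_0=W_0=0,\qquad V_{j+1}=S(p-W_j^2),\qquad W_{j+1}=S(q-V_j^2). \tag{9}$$

We write $F=V_1$ and $G=W_1$. Order preservation gives $V_0\le V_2\le\dots\le V_3\le V_1$, and the same for $W_j$. The limits of $(V_{2j},W_{2j+1})$ and $(V_{2j+1},W_{2j})$ are therefore positive monotone stationary solutions of (4), (5). Call them $(V,W)$ and $(\hat V,\hat W)$.

They coincide, by the Brezis–Oswald argument [11]. With $r=(\log(V/\hat V))'$ and $\tilde r=(\log(W/\hat W))'$, the equations give

$$\big[r(V^2-\hat V^2)+\tilde r(W^2-\hat W^2)\big]'=r^2(V^2+\hat V^2)+\tilde r^2(W^2+\hat W^2)+(V^2+W^2-\hat V^2-\hat W^2)^2.$$

Harnack's inequality bounds $r$ and $\tilde r$, so the bracket vanishes at $\pm\infty$. Hence $r=\tilde r=0$, and (5) forces equality. Thus $V_j\to V$ and $W_j\to W$. Since $V=S(p-W^2)$ and $W=S(q-V^2)$, we have $V'>0>W'$.

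### 2.2 Exclusion of extra kinks

Multiply $G''=G^3-qG$ by $-2G'$ and integrate over $(x,\infty)$. Since $-q$ is nondecreasing and $-q\ge p$, we obtain

$$G'^2\ge G^2\big(p+\tfrac12G^2\big). \tag{10}$$

The next lemma is the central step. It allows the second component to act in the worst possible way, suppressing $v$ at full strength where $v>0$ and not at all where $v<0$.

**Lemma 2.** *Let $g$ be bounded and Lipschitz on $\mathbb R$, with $\liminf_{x\to+\infty}g>0$ and*

$$g''+pg-g^3\le G^2g_+. \tag{11}$$

*Then $g>0$ everywhere.*

*Proof.* Otherwise let $s$ be the largest zero of $g$. Since $g''$ is bounded above, one-sided derivatives exist and $g'(s-)\ge g'(s+)$. Hopf's lemma gives $g'(s+)>0$.

The function $g_-$ is a subsolution of (7) with $c=p$, so $g_-\le F$. Hence that equation has a solution $\phi$ on $(-\infty,s]$ with $g_-\le\phi\le F$ and $\phi(s)=0$. It is positive for $x<s$, and

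$$|\phi'(s)|\ge g'(s+)>0. \tag{12}$$

At the maximum of $\phi$ we have $\phi^2\le p\le p(s)$, so $p(s)>0$. Rescaling lengths and amplitudes preserves (10) and (11), and we use it to arrange $p(s)=1$. Then $0\le\phi\le1$. We estimate both slopes in (12) in terms of

$$K=\int_{-\infty}^s\sqrt{p_+}\,dx.$$

*Step 1: $K\ge\pi/2$.* Let $x_1$ be the last critical point of $\phi$. For $x_1<x<s$,

$$\phi'(x)^2=2\int_{x_1}^x(p\phi-\phi^3)(-\phi')\le p_+(x)\big(\phi(x_1)^2-\phi(x)^2\big).$$

Therefore $K\ge\int_0^{\phi(x_1)}(\phi(x_1)^2-\phi^2)^{-1/2}d\phi=\pi/2$.

*Step 2: the left slope.* Put

$$Y=1-\phi^2+\sqrt2\,\phi',\qquad Y_0=\exp\Big(-\sqrt2\int_{-\infty}^xp_+\Big).$$

The equation for $\phi$ reads $Y'=-\sqrt2\,\phi\,(Y-1+p)$. For $x\le s$ we have $(1-p_+)(1-Y_0)\ge0$, and hence $\phi\,(Y_0-1+p)\le p_+Y_0$. It follows that

$$(Y-Y_0)'\ge-\sqrt2\,\phi\,(Y-Y_0).$$

Since $Y-Y_0\to0$ at $-\infty$, we get $Y\ge Y_0$. Evaluating at $s$ and using $p_+\le\sqrt{p_+}$ gives

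$$\sqrt2\,|\phi'(s)|\le1-e^{-\sqrt2K}. \tag{13}$$

*Step 3: the size of $G$.* By (10), $Z=\sqrt2/G$ satisfies

$$Z'\ge\sqrt{1+pZ^2}\ge\sqrt p\,\sqrt{1+Z^2}$$

wherever $0\le p\le1$. Thus $Z(s)\ge\sinh K$. For $x\ge s$, inequality (10) gives $G'\le-G$. With $\xi=x-s\ge0$, we conclude that

$$G^2\le\nu e^{-2\xi},\qquad \nu=2/\sinh^2K<1.$$

*Step 4: the right slope.* Equation (7) with $c=1-\nu e^{-2\xi}$ has a solution $\psi$ on $\xi\ge0$ between the following sub- and supersolution:

$$\sqrt{1-\nu}\,\tanh\big(\xi\sqrt{(1-\nu)/2}\big)\le\psi\le\tanh(\xi/\sqrt2).$$

Any limit of its translates at $+\infty$ is a positive, bounded, concave solution of $\psi''=\psi^3-\psi$ on $\mathbb R$, and so equals $1$. Thus $\psi\to1$ and $\psi'\to0$.

By Step 3, $g$ is a supersolution of the equation for $\psi$, and Lemma 1 gives $g\ge\psi$. The quantity $\frac12\psi'^2+\frac12c\psi^2-\frac14\psi^4$ has derivative $\nu e^{-2\xi}\psi^2$ and limit $\frac14$. Since $\psi^2\le\xi^2/2$,

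$$2g'(s+)^2\ge2\psi'(0)^2=1-4\nu\int_0^\infty e^{-2\xi}\psi^2d\xi\ge1-\frac1{\sinh^2K}. \tag{14}$$

*Step 5: contradiction.* Inequalities (12)–(14) imply

$$\sinh^2K\;e^{-\sqrt2K}\big(2-e^{-\sqrt2K}\big)\le1.$$

The left side increases with $K$, because $2\coth K>\sqrt2$. We have $\sinh(\pi/2)>2.3$ and $0.108<e^{-\pi/\sqrt2}<0.109$. At $K=\pi/2$ the left side therefore exceeds $5.29\times0.108\times1.891>1.08$. This contradicts Step 1. ∎

For a one-dimensional stationary solution of (4), (5), Lemma 1 gives $|w|\le G$, so $v$ satisfies (11). Lemma 2 thus already rules out the type-B solutions of [3], both for (3) and for the piecewise linear ramp considered there.

### 2.3 Extra kinks in the overcritical case

Let $\zeta>0$ and take the ramp (3). Constants in this subsection depend only on $a$ and $\zeta$. We minimize $E$ at fixed winding, as in the construction of persistent currents [12].

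The function $\rho_0=\sqrt{\zeta+|\epsilon|}$ satisfies $\|\rho_0'\|_2^2\le C\lambda$. By (2) and Sobolev's inequality,

$$\big\||u|-\rho_0\big\|_\infty^2+\sup_{x\ge1/\lambda}w^2+\sup_{x\le-1/\lambda}v^2\le C(E(u)+\lambda).$$

Hence there is $e_0>0$ with the following property. If $E(u)<e_0$ and $\lambda<e_0$, then $|u|\ge\sqrt\zeta/2$. Moreover, a continuous phase $\theta$ of $u$ has limits $\theta(-\infty)\in\pi/2+\pi\mathbb Z$ and $\theta(+\infty)\in\pi\mathbb Z$, and stays within $\pi/6$ of them on the respective half-lines $|x|\ge1/\lambda$.

Let $X_n$ be the set of $u$ with $E(u)<e_0$, $\theta(-\infty)=\pi/2$ and $\theta(+\infty)=-n\pi$. This set is open with respect to $H^1$ perturbations. To see that it is nonempty, take $u=\rho_0e^{i\theta}$, with $\theta$ linear on $[-\ell,\ell]$ and constant outside. For $\ell^3=(n+1)^2/\lambda$,

$$E(u)\le C\big(\lambda+(n+1)^2/\ell+\lambda\ell^2\big)\le C\big((n+1)^4\lambda\big)^{1/3}<e_0,$$

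provided $c_0$ is small.

A minimizing sequence in $X_n$ has a subsequence that converges locally uniformly and weakly in $H^1_{\rm loc}$. The functional $E$ is lower semicontinuous, and the phase bounds on the half-lines pass to the limit. The limit $u_n$ is therefore a minimizer in $X_n$. Since $X_n$ is open, $u_n$ is a local minimizer and a stationary solution.

Suppose its phase takes a value $j\pi/2$ at two points of $[-\infty,+\infty]$. At least one of them is finite. Replacing $\theta$ by $j\pi-\theta$ between them changes the sign of one component there and produces another minimizer in $X_n$. The two solutions agree on a half-line, and hence everywhere. That component then vanishes on an interval. It solves a linear equation, so it vanishes identically, which contradicts the limits of $u_n$.

Thus $\theta$ takes each of the values $0,-\pi/2,\dots,-(2n-1)\pi/2$ exactly once, and takes no other multiple of $\pi/2$ at finite $x$. Each component has exactly $n$ zeros, which are simple by uniqueness for linear equations. Multiplying $v$ by $(-1)^n$ gives (5). This proves Theorem 3 apart from stability.

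## 3 Stability and lifetime of the states

We return to $\zeta\le0$. Unless stated otherwise, constants may depend on the ramp and on $M$, but not on $L$ or $x_0$.

### 3.1 Moving barriers

For $H=S(c)$, put $h=H+\delta$. Near the end where $H\to0$, the coefficient $c$ is bounded above by a negative constant. Elsewhere $H$ is bounded away from zero. For small $\delta>0$, and then small $\gamma>0$, we therefore have

$$\mathcal L_Hh=2H^3+\delta(3H^2-c)\ge4\gamma h. \tag{15}$$

We fix $\delta$ and $\gamma$ that serve for $H=F$, $G$ and $V_2$. When $H=V_2$ we have $c=p-G^2$, and $\mathcal L_Hh/h-G^2\to-p(-\infty)>0$ at $-\infty$. After decreasing $\gamma$, there is $R_0>0$ such that

$$\mathcal L_{V_2}h\ge(4\gamma+G^2)h\qquad\text{for }x\le-R_0. \tag{16}$$

The function $|v|$ is a subsolution of $f_t=\Delta f+pf-f^3$. By (15), $F+Ce^{-\gamma t}h$ is a supersolution. Together with the mirror argument, this gives

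$$|v|\le F+Ce^{-\gamma t},\qquad |w|\le G+Ce^{-\gamma t}. \tag{17}$$

**Tails.** Put $\Lambda=1/\tau$ for the ramp (3), and $\Lambda=e^{-3mx/2}$ for any other ramp. We claim that, as $x\to+\infty$,

$$G^2=o(\Lambda),\qquad F'\ge\Lambda/C,\qquad\text{and, for the ramp (3), }\ V_2'\le C\Lambda. \tag{18}$$

Inequality (10) gives $G^2\le Ce^{-7mx/4}$, which proves the first claim.

By (8), $f=F'$ satisfies $f''\le(3m/2)^2f$ for large $x$. If $f'+3mf/2$ were negative at such a point, it would tend to $-\infty$, contradicting $f>0$. Hence $fe^{3mx/2}$ is eventually nondecreasing. This proves the second claim for a general ramp.

For the ramp (3), let $H=F$ or $V_2$. Equation (8) and the maximum principle show that $H'$ decays exponentially. Then $3H^2-c-\mu^2$ does too, so $\mathcal L_Hf=0$ has solutions asymptotic to $e^{\pm\mu x}$. The Dirichlet Green function on a far half-line is consequently at most $Ce^{-\mu|x-\xi|}$, and is comparable to this away from the endpoint. The source $c'H$ is comparable to $e^{-2\lambda x}$, apart from a nonnegative term $O(e^{-7mx/4})$. Therefore

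$$H'(x)\asymp e^{-\mu x}+\int_0^\infty e^{-\mu|x-\xi|-2\lambda\xi}\,d\xi\asymp\Lambda(x),$$

which completes (18).

**The barriers.** We adapt the construction of Fife and McLeod [13]. For $H=F$ or $V_2$, set

$$k(s)=H(s)/\sqrt2,\qquad T=\tanh\big(k(s)(x-s)\big),\qquad\Theta=1-T^2.$$

Direct substitution gives

$$\mathcal R:=(HT)_{xx}+cHT-(HT)^3=\big[2kH'+H(H^2-H(s)^2)T\big]\Theta\ \ge\ 2kH'\Theta.$$

Let $b^\pm=HT\pm\eta h$, where $s\ge0$ and $\eta\in[0,1]$ depend on time. We use $H=F$ for $b^-$ and $H=V_2$ for $b^+$.

Write $\mathcal N[b]=b_t-b_{xx}-cb+b^3$. Since $\partial_s(HT)=-kH\Theta+O(k'(s))$, expanding the cube gives, for some $C_1\ge1$,

$$\pm\mathcal N[b^\pm]\ge\mp\mathcal R+(\mp\dot s-C_1\eta)kH\Theta+\eta\mathcal L_Hh+\dot\eta h-C_1\big(k'(s)|\dot s|+\eta^2\big).$$

Here $k'(s)\to0$ as $s\to\infty$. Fix a small $\eta_0>0$. If $s$ is large, $\eta\le2\eta_0$, $\dot\eta\ge-\gamma\eta$ and $|\dot s|\le C_1\eta$, then

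$$\pm\mathcal N[b^\pm]\ge\mp\mathcal R+(\mp\dot s-C_1\eta)kH\Theta+\eta(\mathcal L_Hh-2\gamma h). \tag{19}$$

We also take $\eta_0$ so small that $b^-\ge\eta_0$ for $x\ge s+1$, and $b^+<0$ for $-R_0\le x\le s-1$.

**Lemma 3.** *There are positive constants $\kappa,\sigma_0,t_0,R$ with the following property. Let $u_0\in\mathcal D(M,L)$, and let $\sigma(t)\ge\sigma_0$ satisfy $\sigma(0)\ge L+R$ and $-\kappa\Lambda(\sigma)\le\dot\sigma\le0$. Put*

$$\eta=\eta_0e^{-\gamma t}+\kappa\Lambda(\sigma),\qquad s=\sigma+C_1\eta_0(1-e^{-\gamma t})/\gamma.$$

*Then $v(x,y,t_0+t)\ge b^-(x,t)$.*

*Proof.* The conditions for (19) hold when $\sigma_0$ is large, and $\dot s-C_1\eta\ge-2C_1\kappa\Lambda(\sigma)$.

Choose $R_1$ so that $2C_1k\Theta\le\gamma$ for $|x-s|\ge R_1$. In that region the middle term of (19) is at least $-\gamma\eta h$. In the region $|x-s|\le R_1$, (18) lets us choose $\kappa$ so small that $\mathcal R$ absorbs this term. By (15), $-\mathcal N[b^-]\ge\gamma\eta h$ everywhere.

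Where $b^->0$ we have $x>\sigma$. By (17) and (18),

$$w(x,y,t_0+t)^2\,b^-\le m\big(G(\sigma)^2+Ce^{-\gamma(t_0+t)}\big)\le\gamma\eta h,$$

provided $\sigma_0$ and $t_0$ are large. Thus $b^-$ is a subsolution of the scalar equation for $v$, with $w$ regarded as given.

It remains to check the order at time $t_0$. Fix $m'\in(m-\eta_0\delta/2,m)$. There is $R_2>0$ such that $p-w^2\ge m'^2-Ce^{-\gamma t}$ for $x\ge R_2$. The solution of

$$\dot\beta=(m'^2-Ce^{-\gamma t}-\beta^2)\beta,\qquad\beta(0)=1/M,$$

tends to $m'$ and is a subsolution for $x>L+R_2$. The maximum principle gives $v\ge\beta(t)-Ce^{Ct-(x-L-R_2)}$ there.

Taking $t_0$ and then $R_3$ large, we obtain $v(t_0)\ge m-\eta_0\delta\ge b^-(x,0)$ for $x\ge L+R_3$. For $x\le L+R_3$, (17) gives $v(t_0)\ge-F-\eta_0\delta/2$, which is at least $b^-(x,0)$ if $R$ is large. ∎

### 3.2 Global attraction to the type-A wall

We now prove Theorem 1. Fix $M$ and $L$. Let $\Omega$ be the set of locally uniform limits of $u_j(x,y+y_j,t+t_j)$, where $t_j\to\infty$ and the solutions $u_j$ start in $\mathcal D(M,L)$. By parabolic estimates, $\Omega$ is a compact set of uniformly Lipschitz classical solutions defined for all times. It is invariant under shifts of $y$ and $t$.

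Following the method of half-relaxed limits [14], define

$$\underline v(x)=\min_\Omega v(x,0,0),\qquad\overline v(x)=\max_\Omega|v(x,0,0)|,$$

and similarly $\underline w$ and $\overline w$.

Consider an element of $\Omega$ that attains $\underline v(x_*)$. By shift invariance, $v_t=0$ and $\Delta_yv\ge0$ at $(x_*,0,0)$. Also, $v(\cdot,0,0)$ touches $\underline v$ from above at $x_*$. Since $x_*$ is arbitrary,

$$\underline v''+p\underline v-\underline v^3\le\overline w^{\,2}\,\underline v_+ \tag{20}$$

in the viscosity sense, and hence in distributions.

By (17), $\overline w\le G$. Lemma 3 with constant $\sigma$ gives $\liminf_{x\to+\infty}\underline v>0$. Lemma 2 therefore yields $\underline v>0$, and its mirror version yields $\underline w>0$.

With the signs known, the same touching argument shows that $\overline v$ is a subsolution of (7) with $c=p-\underline w^2$. Thus $\underline w\ge W_{2j}$ implies $\overline v\le V_{2j+1}$. By (20), $\overline w\le W_{2j+1}$ implies $\underline v\ge V_{2j+2}$. These implications and their mirror versions give, by induction,

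$$V_{2j}\le\underline v\le\overline v\le V_{2j+1},\qquad W_{2j}\le\underline w\le\overline w\le W_{2j+1}.$$

Hence $\Omega=\{u_A\}$, and convergence is uniform on slabs $|x|\le X$. Outside the slabs we use (17), and Lemma 3 with an arbitrarily large constant $\sigma$. It follows that $\|u(t)-u_A\|_\infty\to0$, uniformly over $\mathcal D(M,L)$.

To obtain the rate, put $z=(v-V,\,W-w)$. Then $z_t=\Delta z-Qz+O(|z|^2)$, where

$$Q=\begin{pmatrix}3V^2+W^2-p&-2VW\\-2VW&V^2+3W^2-q\end{pmatrix}.$$

The limits $Q(\pm\infty)$ are positive diagonal matrices, so $\mathcal A=-\partial_x^2+Q$ has strictly positive essential spectrum. Differentiating the stationary equations gives

$$\mathcal A(V',-W')=\epsilon'(V,W),$$

and the right side is nonnegative and not identically zero.

Suppose the bottom of the spectrum of $\mathcal A$ were nonpositive. It would be an eigenvalue with a positive eigenfunction, because the off-diagonal entries of $Q$ are negative. Pairing this eigenfunction with the last identity gives a contradiction. So $\mathcal A$ is positive definite, and $\mathcal A^{-1}$ preserves positivity.

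Let $\mathbf1=(1,1)$. Choose a smooth, compactly supported vector function $\chi\ge0$ such that both entries of $Q\mathbf1+\chi$ are bounded below by a positive constant. Then $\mathbf h=\mathbf1+\mathcal A^{-1}\chi$ is bounded, $\mathbf h\ge\mathbf1$, and $\mathcal A\mathbf h\ge2\omega\mathbf h$ for some $\omega>0$.

Comparison for cooperative systems now bounds the linearized evolution on $L^\infty(\mathbb R^d)$ by $Ce^{-2\omega t}$. By Duhamel's formula, small perturbations of $u_A$ decay like $e^{-\omega t}$. Together with the uniform convergence, this proves Theorem 1. ∎

### 3.3 Lifetime of type-B states

*Proof of Theorem 2(ii).* Apply Lemma 3 with $\sigma(0)=x_0+M+R$ and $\dot\sigma=-\kappa\Lambda(\sigma)$. The value $\sigma_0$ is reached after a time

$$\kappa^{-1}\int_{\sigma_0}^{\sigma(0)}\tau(x)\,dx\le C\tau(x_0).$$

The mirror argument applies to $w$. At that moment the solution belongs to a class $\mathcal D(M',L')$ independent of $x_0$, and Theorem 1 completes the proof. ∎

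*Proof of Theorem 2(i).* Positivity at $x_0+C$ follows from Lemma 3 with constant $\sigma$. For negativity at $x_0-C$ we use $b^+$.

We first bound $\mathcal R$ for $H=V_2$. Put $\ell=(s-x_+)_+$. By (18), $H'+|H-H(s)|\le C\Lambda(s)e^{\mu\ell}$. Since $\mu-2k(s)$ is exponentially small in $s$, we also have $\Theta\le Ce^{-\mu\ell}$. Hence $\mathcal R\le C\Lambda(s)$.

Now take

$$\eta=\eta_0e^{-\gamma t}+N\Lambda(x_0),\qquad\dot s=-C_1\eta,\qquad s(0)=x_0-R_4,\qquad0\le t\le\tau(x_0)/N.$$

Then $x_0-s\le R_4+C_1\eta_0/\gamma+C_1$, a bound independent of $N$. We compare $b^+(x,t)$ with $v(x,y,t_1+t)$, choosing $t_1$, $R_4$, $N$ and $x_0$ large, in that order.

By (17),

$$(w^2-G^2)b^+\ge-G^2(b^+)_+-Ce^{-\gamma(t_1+t)}.$$

For $x\le-R_0$, the term $G^2(b^+)_+$ is at most $G^2\eta h$, which (16) absorbs. It vanishes for $-R_0\le x\le s-1$. For $x\ge s-1$ it is at most $C\Lambda(x_0)$. Thus (19) gives

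$$\mathcal N[b^+]+(w^2-G^2)b^+\ge2\gamma\delta\eta-C(R_4)\Lambda(x_0)-Ce^{-\gamma(t_1+t)}\ge0,$$

so $b^+$ is a supersolution of the equation for $v$.

It remains to check the order at time $t_1$. On $|x|\le x_0-M$, the data agree with data $\hat u_0$ for which $-\hat u_0\in\mathcal D(M,M)$. The maximum principle gives $|u-\hat u|\le Ce^{Ct+|x|-x_0}$, and Theorem 1 gives $\hat u\to-u_A$. For large $t_1$ there is therefore $R_5$ such that

$$v(t_1)\le-V+\eta_0\delta\le b^+(x,0)\qquad\text{for }|x|\le x_0-R_5.$$

For $|x|\ge x_0-R_5$, (17) gives $v(t_1)\le F+\eta_0\delta/2$. In that region $F-V_2T\le\eta_0\delta/2$ once $R_4-R_5$ and $x_0$ are large, so the order holds there too.

Hence $v(x,y,t_1+t)\le b^+<0$ for $-R_0\le x\le s-1$ throughout the time interval. ∎

For $\zeta=-1$, $a=2$ and $\lambda=10$, the time scale is $\tau(x_0)=e^{\sqrt2x_0}$. This is about $10^6$ already at the value $x_0=9.766$ used in [3], whose simulations ended at $t=30$. We have not evaluated $C$, but this separation of scales is consistent with the immobile kinks seen there.

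### 3.4 Stability of the overcritical walls

Let $u_n$ be the solution of Section 2.3, and put $\mathcal E(z)=E(u_n+z)-E(u_n)$. This is a polynomial functional on $H^1$, nonnegative near $0$. The potential matrix of its Hessian has limiting eigenvalues $2m^2$ and $2a$ at both ends. The Hessian is therefore a compact perturbation of an isomorphism $H^1\to H^{-1}$, and is Fredholm of index zero.

For an analytic functional with such a Hessian at a critical point, the Łojasiewicz–Simon inequality [15, Theorem 1] provides $\alpha\in[\frac12,1)$ and an $H^1$ ball about that point on which

$$\|\mathcal E'(z)\|_{H^{-1}}\ge|\mathcal E(z)|^\alpha/C.$$

Shrink the ball so that $\mathcal E\ge0$ on it. While $z(t)=u(t)-u_n$ stays in the ball and $\mathcal E>0$, the identity $\dot{\mathcal E}=-\|z_t\|_2^2$ gives $\|z_t\|_2\le-C\frac{d}{dt}\mathcal E^{1-\alpha}$. If $\mathcal E$ reaches zero, the solution is stationary from then on. Consequently

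$$\|z(t)\|_2\le\|z(0)\|_2+C\mathcal E(z(0))^{1-\alpha}.$$

Expanding $\mathcal E$ about $0$ also gives

$$\|z_x(t)\|_2^2\le2\mathcal E(z(0))+C\|z(t)\|_2^2.$$

Both bounds tend to zero with $\|z(0)\|_{H^1}$. A small perturbation therefore never leaves the ball and remains small. This completes the proof of Theorem 3. ∎

## 4 Conclusion

For $\zeta\le0$, a monotone ramp selects exactly one wall for each choice of signs at infinity. In every dimension, this wall attracts all front-like data at an exponential rate. The type-B states of [3] are not stationary. Their extra kinks disappear after a time comparable to $\tau(x_0)$, which is set by whichever decays more slowly, the tail of the ramp or the tail of a kink.

For every $\zeta>0$, broad ramps carry stable walls with extra kinks. Thus $\zeta\le0$ is exactly the condition under which the type-A wall is selected for all ramps. We have not determined the value of $\zeta$ at which extra kinks first appear on a given ramp, or the prefactor of the lifetime.
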